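# Curvature flow from non-gradient Glauber–Kawasaki dynamics, for polynomial reaction rates and all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funaki derived an anisotropic curvature flow from non-gradient Glauber–Kawasaki dynamics on a torus of size $N$. His theorem requires a reaction rate $K\le\delta\log N$ and holds only while the flow is smooth. We remove both restrictions: $K$ may grow like a power of $N$, and convergence holds for all times, to the level-set flow. The main new tool is a pathwise comparison principle between the particle system and its hydrodynamic equation, valid from arbitrary initial laws and for stretched-exponentially long times. We also obtain an anisotropic Huygens principle for unbalanced reactions.

## 1. Introduction and results

### 1.1 The model

We use the setting of [F]. Let $d\ge2$. The process $\eta(t)\in\{0,1\}^{\mathbb T_N^d}$ has generator $\mathcal L=N^2L_E+KL_G$, where
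$$L_Eg=\sum_b c_b\,\pi_bg,\qquad \pi_bg(\eta)=g(\eta^b)-g(\eta),\qquad L_Gg=\sum_xc_x\,[g(\eta^x)-g(\eta)].$$
Here $\eta^b$ is $\eta$ after an exchange across the nearest-neighbour bond $b$, and $\eta^x$ is $\eta$ after a flip at $x$. The rates are local and covariant under the shifts $\tau_x$. We assume $c_x\ge0$, and that $c_{x,y}>0$ does not depend on $\eta_x,\eta_y$. No gradient condition is assumed.

Let $E_\rho$ be the Bernoulli expectation and $f(\rho)=E_\rho[(1-2\eta_0)c_0]$. The symmetric diffusion matrix is given by
$$\xi\cdot D(\rho)\xi=\frac1{2\rho(1-\rho)}\inf_{g\text{ local}}\sum_iE_\rho\Big[c_{0,e_i}\Big(\xi_i(\eta_{e_i}-\eta_0)-\pi_{0,e_i}\sum_y\tau_yg\Big)^2\Big].$$
It is smooth and uniformly positive on $[0,1]$; see [F, §1.2]. Extend $D$ and $f$ to $\mathbb R$, bounded with all derivatives, keeping $D$ symmetric and uniformly positive. Let $P'=D$ and
$$\mathcal Pw=\partial_tw-\nabla\cdot(D(w)\nabla w)-Kf(w).$$

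The empirical measure is $\rho^N(t)=N^{-d}\sum_x\eta_x(t)\delta_{x/N}$. Fix a smooth even probability density $\omega$ supported in $\{|v|\le1/2\}$, and put $\omega_h=h^{-d}\omega(\cdot/h)$. The density at scale $N^{-a}$ is
$$\rho^{N,a}(t,\cdot)=\omega_{N^{-a}}*\rho^N(t).$$

We call $f$ *bistable* if it has exactly three zeros $0<\rho_-<\rho_*<\rho_+<1$, with $f'(\rho_\pm)<0<f'(\rho_*)$. We then choose its extension without further zeros. It is *balanced* if $\int_{\rho_-}^{\rho_+}fD\,ds=0$. In that case define, for $p\in\mathbb R^d\setminus\{0\}$,
$$a_p=p\cdot Dp,\qquad W_p(s)=-2\int_{\rho_-}^sa_pf,\qquad\lambda(p)=\int_{\rho_-}^{\rho_+}\sqrt{W_p}\,ds,$$
$$\mu_{ij}(p)=\frac1{\lambda(p)}\int_{\rho_-}^{\rho_+}\Big[D_{ij}\sqrt{W_p}-\tfrac12\,\partial_{p_i}W_p\;\partial_{p_j}\frac{a_p}{\sqrt{W_p}}\Big]ds .$$
The curvature flow of [F, FP] has normal velocity $-\sum\mu_{ij}(n)\partial_in_j$. Its level-set equation is
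$$\partial_t\phi=F(\nabla\phi,\nabla^2\phi),\qquad F(p,X)=\sum_{i,j}\mu_{ij}(p)X_{ij}.\tag{1.1}$$

The matrix $\mu$ is continuous, even and $0$-homogeneous. With $k=\xi\cdot\nabla_pW_p/(2W_p)$, expanding the square gives
$$\xi\cdot\mu(p)\xi=\frac1{\lambda(p)}\int_{\rho_-}^{\rho_+}(\xi-kp)\cdot D\,(\xi-kp)\sqrt{W_p}\,ds .$$
This is nonnegative and vanishes for $\xi=p$, so (1.1) is degenerate parabolic and geometric. By [CGG, G], continuous data on $\mathbb T^d$ have a unique global continuous viscosity solution, and bounded semicontinuous sub- and supersolutions obey the comparison principle. The zero set agrees with the classical flow while the latter exists.

### 1.2 Previous results

For general exchange rates, the best result I know of is the main theorem of Funaki [F, §1.5], which uses [FGW] and [FP]. It assumes that:

- $f$ is bistable and balanced;
- $\rho_0\in C^5$ takes values in $(0,1)$ and crosses $\rho_*$ transversally;
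- the initial law has relative entropy $O(N^{d-\kappa_1})$, for some $\kappa_1>0$, with respect to the product measure with profile $\rho_0$;
- the flow is smooth on $[0,T]$;
- $K\to\infty$ and $K\le\mathfrak c\,T^{-1}\log N$, with $\mathfrak c$ small.

It concludes that $\sup_{t_0\le t\le T}\mathbb E\|\rho^N(t)-\Xi_t\|^2_{H^{-s}}\to0$ for $s>d/2$ and $t_0>0$. Here $\Xi_t$ equals $\rho_\pm$ on the two sides of the interface. For gradient rates with speed change, the earlier range was $K\le\delta(\log N)^{\sigma/2}$ with $\sigma<1$ [FMST1].

For the *simple* exclusion process, Katsoulakis and Souganidis [KS] obtained powers of $N$ and all times; see also [Bo, HD]. As [F, §1.7] notes, their method seems difficult to apply to general rates. For unbalanced $f$, Huygens' principle was proved in [FMST2] for linear diffusion and $K\le\delta\sqrt{\log N}$; the nonlinear case is listed as unsolved in [F, §1.7]. The sharp interface limits for the equation with a matrix $D(u)$ in [FP, XZ] are local in time.

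### 1.3 New results

The first theorem needs neither bistability nor balance.

**Theorem A (comparison principle).** Let $\kappa\in(0,1)$. There is $\gamma>0$, depending only on $\kappa$, $d$ and the exchange rates, with the following property. For all large $N$, all $1\le K\le N^\gamma$, all $T>0$ and every initial law, there is an event of probability at least
$$1-(T+1)\exp(-N^{d-1/2})$$
on which the following holds. Let $\bar\rho\in C^{1,2}([0,T]\times\mathbb T^d)$ be any function with $|\partial_t\bar\rho|,|\nabla\bar\rho|,|\nabla^2\bar\rho|\le N^\gamma$. Then
$$\mathcal P\bar\rho\ge N^{-\gamma},\quad\rho^{N,\kappa}(0,\cdot)\le\bar\rho(0,\cdot)\quad\Longrightarrow\quad\rho^{N,2\gamma}\le\bar\rho+N^{-\gamma}\ \text{ on }[0,T]\times\mathbb T^d,$$
$$\mathcal P\bar\rho\le-N^{-\gamma},\quad\rho^{N,\kappa}(0,\cdot)\ge\bar\rho(0,\cdot)\quad\Longrightarrow\quad\rho^{N,2\gamma}\ge\bar\rho-N^{-\gamma}\ \text{ on }[0,T]\times\mathbb T^d.$$

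For the interface limits we assume only the following about the initial law.

**(I)** For some $\kappa\in(0,1)$ and some continuous $\rho_0:\mathbb T^d\to[0,1]$, we have $\|\rho^{N,\kappa}(0,\cdot)-\rho_0\|_\infty\to0$ in probability.

This allows deterministic initial configurations. It also follows from the entropy hypothesis of [F], as we check in §5.

**Theorem B (main theorem).** Assume (I), and let $f$ be bistable and balanced. Let $K\to\infty$ with $K=o(N^\gamma)$, where $\gamma$ is as in Theorem A. Let $\phi$ solve (1.1) with $\phi(0,\cdot)=\rho_0-\rho_*$. Then, for every compact $\mathcal C\subset\{t>0,\ \pm\phi>0\}$,
$$\sup_{\mathcal C}|\rho^{N,2\gamma}-\rho_\pm|\to0\quad\text{in probability.}\tag{1.2}$$
Suppose also that $0<t_0\le T<\infty$ and that $\{\phi(t,\cdot)=0\}$ is Lebesgue-null for each $t\in[t_0,T]$. Put $\Xi_t=\rho_\pm$ on $\{\pm\phi(t,\cdot)>0\}$. Then, for $s>d/2$,
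$$\mathbb E\sup_{t_0\le t\le T}\|\rho^N(t)-\Xi_t\|_{H^{-s}}^2\to0.\tag{1.3}$$

Thus Theorem B contains the main theorem of [F]. It replaces $\log N$ by a power of $N$ that does not depend on $T$, and it continues past singularities. The exponent $\gamma$ is small, and we do not claim that it is optimal.

For any bistable $f$ and $p\ne0$, let $\mathsf c(p)$ be the unique speed for which
$$(a_p(U)U')'-\mathsf c\,U'+f(U)=0,\qquad U(\pm\infty)=\rho_\pm,\tag{1.4}$$
has an increasing solution. Put $\mathsf c(0)=0$.

**Theorem C (unbalanced case).** Assume (I), let $f$ be bistable, and let $K\to\infty$ with $K=o(N^\gamma)$. Then (1.2) and (1.3) hold for the process observed at times $t/\sqrt K$, with (1.1) replaced by $\partial_t\phi=\mathsf c(\nabla\phi)$.

### 1.4 Method

The logarithm in [F] comes from a Gronwall factor $e^{CKT}$ in the relative entropy method. We do not use that method. In §2 we show that the block density solves the equation weakly, up to a negative power of $N$. In §3 we compare it with a strict supersolution over short time steps. In each step, parabolic smoothing makes the error inherited from the past uniformly small, and the strictness of the supersolution absorbs it. Errors therefore do not accumulate.

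Section 2 is a quantitative form of the superexponential estimates of Kipnis, Olla and Varadhan and of Varadhan's non-gradient method; see [KL] for both. Its essential input is the homogenization rate of [FGW]. The division into consistency and stability is in the spirit of work of Menegaki and Mouhot on gradient models. Estimate (3.3) is a commutator estimate of Constantin–E–Titi type. Section 4 combines the expansion of [FP] with the geometric approach of [BS].

Constants $C,c>0$ do not depend on $N$ or $K$. In §§2–3 they also do not depend on $T$ or on the initial law. We write $(g,G)=\int_{\mathbb T^d}gG$.

## 2. The block density is an approximate weak solution

### 2.1 Two general estimates

Let $\langle\cdot\rangle$ and $\|\cdot\|$ be the expectation and the $L^2$ norm under the uniform measure on configurations. Put
$$\mathcal D(\psi)=\tfrac12\sum_b\langle c_b(\pi_b\psi)^2\rangle,\qquad[Y]=\sup_{\|\psi\|=1}\frac{|\langle Y\psi^2\rangle|}{1+N^{2-d}\mathcal D(\psi)} .$$
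Then $[\cdot]$ is a norm, and $[Y]\le\|Y\|_\infty$.

**Lemma 2.1.** There is $C_0$ such that, for every initial law, $K\ge1$ and $t\le1$,
$$\mathbb P\Big(\Big|\int_0^tY(\eta(s))\,ds\Big|>C_0K[Y]\Big)\le2e^{-N^d}.$$

*Proof.* Let $Y'=\pm N^dY/[Y]$ and $\|\psi\|=1$. We have $\langle\psi L_E\psi\rangle=-\mathcal D(\psi)$, and $\langle\psi L_G\psi\rangle\le CN^d$ by Cauchy–Schwarz. Hence $\langle\psi(\mathcal L+Y')\psi\rangle\le CKN^d$, and so $\|e^{t(\mathcal L+Y')}1\|\le e^{CKN^d}$.

Each configuration has mass $2^{-N^d}$. The Feynman–Kac formula therefore gives $\mathbb E_\eta\exp\int_0^tY'\le2^{N^d/2}e^{CKN^d}$ for every $\eta$. Apply Markov's inequality. ∎

Let $\Lambda=[-\ell,\ell]^d\cap\mathbb Z^d$, and let $\bar\eta$ be the average of $\eta$ over $\Lambda$. A *fibre* is a set of configurations with $\bar\eta$ and $\eta|_{\Lambda^c}$ fixed, equipped with its uniform measure. On each fibre, $L_\Lambda=\sum_{b\subset\Lambda}c_b\pi_b$ is symmetric with spectral gap at least $c\ell^{-2}$; see [LY] or [F, §9.3].

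Call a local function $g$ *centred* if it has mean zero on every fibre. For such $g$, define
$$\|g\|_-^2=|\Lambda|\max_{\text{fibres}}\langle g(-L_\Lambda)^{-1}g\rangle_{\rm fibre}\ \le\ C\ell^{d+2}\max_{\text{fibres}}\langle g^2\rangle_{\rm fibre}.\tag{2.1}$$
For $J:\mathbb T^d_N\to\mathbb R$, put $S(J,g)=N^{1-d}\sum_xJ(x)\tau_xg$.

**Lemma 2.2.** If $g$ is centred, then
$$[S(J,g)]\le\|J\|_\infty\big(\|g\|_-+C\ell^{d+2}\|g\|_\infty/N\big).$$

*Proof.* Let $\|\psi\|=1$ and write $\psi=\bar\psi+\psi'$, where $\bar\psi$ is the fibre mean. Then $\langle g\psi^2\rangle=2\langle g\bar\psi\psi'\rangle+\langle g\psi'^2\rangle$. Let $\mathcal D_\Lambda$ be the part of $\mathcal D$ coming from bonds in $\Lambda$. Cauchy–Schwarz and the spectral gap give
$$|\langle g\psi^2\rangle|\le2|\Lambda|^{-1/2}\|g\|_-\mathcal D_\Lambda(\psi)^{1/2}+C\ell^2\|g\|_\infty\mathcal D_\Lambda(\psi).$$
Sum over translates, using $\sum_x\mathcal D_{x+\Lambda}\le|\Lambda|\mathcal D$. With $\mathcal E=N^{2-d}\mathcal D(\psi)$, this gives
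$$|\langle S(J,g)\psi^2\rangle|\le\|J\|_\infty\big(2\|g\|_-\sqrt{\mathcal E}+C\ell^{d+2}\|g\|_\infty\mathcal E/N\big).$$
Finally use $2\sqrt{\mathcal E}\le1+\mathcal E$. ∎

### 2.2 The homogenization input

Fix
$$n=\lfloor N^{1/((4d+7)(d+9))}\rfloor,\qquad\ell=n^{4d+7}\le N^{1/(d+9)}.$$
Let $\Lambda^j=\{x\in\Lambda:x+e_j\in\Lambda\}$ and $I_j=c_{0,e_j}(\eta_{e_j}-\eta_0)$. Put
$$A_j=\sum_{x\in\Lambda^j}(\eta_{x+e_j}-\eta_x),\qquad B_j=\sum_{x\in\Lambda^j}\tau_xI_j=-L_\Lambda\sum_{x\in\Lambda}x_j\eta_x .$$

We use the following result of Funaki, Gu and Wang [FGW], in the form given by [F, Corollary 5.3 and Proposition 5.4].

**Input.** There is $\alpha_0\in(0,1]$, depending only on $d$ and the exchange rates, and for each large $n$ there is an $\mathbb R^d$-valued local function $\Phi$ with the following properties. It depends only on sites in $[-r,r]^d$ for some $r\le n$, and $\|\Phi\|_\infty\le Cn^3$. If
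$$\Lambda'=\{|x|_\infty\le\ell-r-1\},\qquad H_j=\sum_{x\in\Lambda'}\tau_xL_E\Phi_j=L_\Lambda\sum_{x\in\Lambda'}\tau_x\Phi_j,$$
then
$$\Big\||\Lambda|^{-1}\Big(\sum_iD_{ij}(\bar\eta)A_i-B_j+H_j\Big)\Big\|_-^2\le C\big(n^{-\alpha_0}+\ell^{-\alpha_0}+n^{4d+6}/\ell\big)\le Cn^{-\alpha_0}.\tag{2.2}$$

Put $\beta=\alpha_0/(9(4d+7)(d+9))$. For large $N$ we have $1/\ell\le n^{-\alpha_0/2}\le N^{-4\beta}$.

Let $p_{ij}$ be $P_{ij}$ evaluated at the average of $\eta$ over $\Lambda^i$. Define the centred function
$$g_j=\frac{B_j}{|\Lambda^j|}-\frac{H_j}{|\Lambda'|}-\sum_i(\tau_{e_i}p_{ij}-p_{ij}).$$
We claim that
$$\|g_j\|_\infty\le C\ell,\qquad\|g_j\|_-\le CN^{-4\beta}.\tag{2.3}$$

The first bound follows from $\|L_E\Phi\|_\infty\le Cn^{d+3}\le C\ell$. For the second, the representations through $L_\Lambda$ give $\|B_j\|_-\le C|\Lambda|$ and $\|H_j\|_-\le Cn^{d+3}|\Lambda|$. Replacing both denominators by $|\Lambda|$ therefore costs at most $Cn^{d+4}/\ell$.

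Next, the averages over $\Lambda^i+e_i$ and $\Lambda^i$ differ by $A_i/|\Lambda^i|$, and both are within $C/\ell$ of $\bar\eta$. Hence
$$\big|\tau_{e_i}p_{ij}-p_{ij}-D_{ij}(\bar\eta)A_i/|\Lambda|\big|\le C\ell^{-d-1}|A_i|.$$
The sum $A_i$ telescopes into $(2\ell+1)^{d-1}$ differences across opposite faces. These are orthogonal on each fibre by exchangeability, so $\langle A_i^2\rangle_{\rm fibre}\le C\ell^{d-1}$. By (2.1), the centred function on the left has $\|\cdot\|_-$ norm at most $C\ell^{-1/2}$. Now (2.2) gives (2.3).

### 2.3 The consistency estimate

Let $m(v)=\tau_x\bar\eta$ for $v$ in the cube of side $1/N$ centred at $x/N$, and let $m_t$ be this function at time $t$. Then $0\le m_t\le1$, and
$$|(m_t,G)-(\rho^N(t),G)|\le C(\ell/N)\|\nabla G\|_\infty.\tag{2.4}$$
Define
$$\mathcal R_{s,t}(G)=(m_t-m_s,G)-\int_s^t\Big[\sum_{i,j}(P_{ij}(m_r),\partial_{ij}G)+K(f(m_r),G)\Big]dr,$$
$$V_t(v)=h^{-d}\int_{|y|\le h}|m_t(v+y)-m_t(v)|^2dy .$$

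**Proposition 2.3.** Let $N$ be large, $1\le K\le N^\beta$ and $N^{-\beta}\le h\le1/4$. For any initial law and any $T$, the following holds with probability at least $1-(T+1)e^{-N^{d-1/2}}$. For all $0\le s\le t\le T$ with $t-s\le1$, and all smooth $G$,
$$|\mathcal R_{s,t}(G)|\le N^{-\beta}\|G\|_{C^{d+4}},\tag{2.5}$$
$$\int_s^t\|V_r\|_{L^1}dr\le CKh^2.\tag{2.6}$$

*Proof.* **Step 1: the drift.** Fix $G$ with $\|G\|_{C^3}\le1$. Let $J_j(x)=N[G((x+e_j)/N)-G(x/N)]$ and
$$\Theta(\eta)=N^{-d}\sum_x\big[G(x/N)\eta_x+N^{-1}J(x)\cdot\tau_x\Phi\big].$$
Then $|\Theta-(m,G)|\le C\ell/N$, and we have the exact identity
$$N^2L_E\Theta=-\sum_jS(J_j,I_j-L_E\Phi_j).$$

By Lemma 2.2 and (2.1), every centred $g$ satisfies
$$\|J'\|_\infty\le C\ell/N,\quad\|g\|_\infty\le C\ell\quad\Longrightarrow\quad[S(J',g)]\le C\ell^{d+4}/N\le C/\ell.\tag{2.7}$$
The functions $I_j$ and $L_E\Phi_j$ are centred. Also $S(J_j,\tau_yg)=S(J_j(\cdot-y),g)$, and $|J_j(\cdot-y)-J_j|\le C\ell/N$ for $y\in\Lambda$. By (2.7) we may thus replace $I_j-L_E\Phi_j$ by $B_j/|\Lambda^j|-H_j/|\Lambda'|$, at a cost $C/\ell$ in the norm $[\cdot]$.

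By (2.3) and Lemma 2.2, we may then replace it by $\sum_i(\tau_{e_i}p_{ij}-p_{ij})$, at a cost $CN^{-4\beta}$. Summation by parts gives, uniformly in $\eta$,
$$-S(J_j,\tau_{e_i}p_{ij}-p_{ij})=N^{-d}\sum_xN[J_j(x)-J_j(x-e_i)]\tau_xp_{ij}=(P_{ij}(m),\partial_{ij}G)+O(1/\ell).$$

For the flips, put $g_0=(1-2\eta_0)c_0$. Then
$$L_G\Theta=N^{-d}\sum_xG(x/N)\tau_xg_0+O(\ell/N).$$
By (2.7) with $J'=N^{-1}G(\cdot/N)$, replacing $g_0$ by its fibre mean costs $C/\ell$. Comparing sampling with and without replacement shows that this mean is $f(\bar\eta)+O(\ell^{-d})$. Altogether, the function
$$Y=\mathcal L\Theta-\sum_{i,j}(P_{ij}(m),\partial_{ij}G)-K(f(m),G)$$
satisfies $[Y]\le CKN^{-4\beta}$ and $\|Y\|_\infty\le CN\ell$.

**Step 2: one test function.** Apply Lemma 2.1 at the times in $N^{-2}\mathbb Z\cap[0,1]$, and use $\|Y\|_\infty$ in between. This gives $\sup_{t\le1}|\int_0^tY|\le CN^{-2\beta}$ outside an event of probability $CN^2e^{-N^d}$.

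An exchange changes $\Theta$ by at most $C\ell N^{-d-1}$, and a flip changes it by at most $CN^{-d}$. So the Dynkin martingale of $\Theta$ has jumps at most $CN^{-d}$. Its predictable quadratic variation at time $1$ is at most $C(\ell^2+K)N^{-d}\le C\ell^2N^{-d}$.

By Bernstein's maximal inequality for martingales, its absolute value stays below $1/\ell$ on $[0,1]$, outside an event of probability $2\exp(-cN^d\ell^{-4})$. Since $\ell^4\le N^{2/5}$,
$$\mathbb P\Big(\sup_{t\le1}|\mathcal R_{0,t}(G)|>CN^{-2\beta}\Big)\le C\exp(-cN^{d-2/5}).$$

**Step 3: all test functions.** Take a union bound over the Fourier modes with $|k|\le N$. For $|k|>N$, use the deterministic bound $C(K+|k|^2)\le C|k|^3/N$. We obtain
$$|\mathcal R_{0,t}(e^{2\pi ik\cdot v})|\le CN^{-2\beta}(1+|k|)^3\quad\text{for all }k\text{ and all }t\le1.$$
Summing the Fourier series gives $|\mathcal R_{0,t}(G)|\le CN^{-2\beta}\|G\|_{C^{d+4}}$ for all smooth $G$.

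**Step 4: oscillations.** For lattice points $x,y$, let
$$\sigma=\tau_{x+y}\bar\eta-\tau_x\bar\eta=|\Lambda|^{-1}\sum_{z\in x+\Lambda}(\eta_{z+y}-\eta_z).$$
Let a superscript $z$ denote composition with the exchange of the sites $z$ and $z+y$. Then $|\sigma-\sigma^z|\le2/|\Lambda|$, and
$$\sigma\psi^2-(\sigma\psi^2)^z=(\sigma\psi+\sigma^z\psi^z)(\psi-\psi^z)+(\sigma-\sigma^z)\psi\psi^z.$$
The exchange preserves the measure and changes the sign of $\eta_{z+y}-\eta_z$. So for $\|\psi\|=1$,
$$\langle(\eta_{z+y}-\eta_z)\sigma\psi^2\rangle\le\|\sigma\psi\|\,\|\psi-\psi^z\|+1/|\Lambda|.$$
Averaging over $z$ and using Young's inequality gives
$$\|\sigma\psi\|^2\le|\Lambda|^{-1}\sum_{z\in x+\Lambda}\|\psi-\psi^z\|^2+2/|\Lambda|.$$

Write each long exchange as nearest-neighbour exchanges along a translate of one fixed shortest path. This gives $\sum_{z\in\mathbb T_N^d}\|\psi-\psi^z\|^2\le C|y|^2\mathcal D(\psi)$. Thus $Y_y=N^{-d}\sum_x(\tau_{x+y}\bar\eta-\tau_x\bar\eta)^2$ satisfies
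$$[Y_y]\le C(|y|^2N^{-2}+\ell^{-d}).$$
As a function of $\eta$, $\|V\|_{L^1}$ is a positive combination of the $Y_y$ with $|y|\le Nh+\sqrt d$, of bounded total weight. Its $[\cdot]$ norm is therefore at most $Ch^2$. Lemma 2.1 gives (2.6) on $[0,1]$.

For large $N$, the total failure probability is below $e^{-N^{d-1/2}}$. The initial law was arbitrary, so the same bounds hold on each interval $[j,j+1]$. An interval of length at most one is covered by two of these, and the proposition follows. ∎

## 3. Proof of Theorem A

We use the following consequence of Aronson's two-sided Gaussian bounds and the Nash–Moser Hölder estimate, for operators with bounded lower-order terms [A]. It is obtained by lifting to $\mathbb R^d$ and rescaling time by $\delta$ and space by $\sqrt\delta$.

**Linear estimates.** Let $\delta\le1$ and $0<t-s\le2\delta$. Let $\mathsf a$ be a bounded, measurable, symmetric and uniformly positive matrix field. Let $\mathsf b,\mathsf k$ be measurable with $|\mathsf b|\le\delta^{-1/2}$ and $|\mathsf k|\le\delta^{-1}$. For measurable $E\subset\mathbb T^d$, let $\psi$ be the weak solution on $[s,t]$ of
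$$-\partial_r\psi=\nabla\cdot(\mathsf a\nabla\psi)-\mathsf b\cdot\nabla\psi+\mathsf k\psi,\qquad\psi_t=1_E .$$
Then, for $s\le r<t$,
$$0\le\psi_r\le C\min\{1,(t-r)^{-d/2}|E|\},\qquad\int\psi_r\ge c|E|,\qquad\|\psi_r\|_{C^\alpha}\le C(t-r)^{-\alpha/2}.\tag{3.1}$$
The constants and $\alpha\in(0,1)$ depend only on $d$ and the ellipticity bounds.

Take $\alpha$ corresponding to the bounds on $D$, and set
$$h=N^{-\min(\beta,\kappa)/(2d+9)},\qquad M=N^\gamma:=h^{-\alpha/(3d+13)},\qquad\delta=M^{-6}.$$
This defines $\gamma$. We work on the event of Proposition 2.3, and the rest of the proof is deterministic. We treat supersolutions; for subsolutions, replace $w$ by $-w$ below. Put
$$u=\omega_h*m,\qquad w=u-\bar\rho,\qquad Z(t)=\int_{\mathbb T^d}w(t,v)_+\,dv .$$
Call a time $t$ *good* if $Z(t)\le M^{-3d-8}$.

**Step 1: time $0$ is good.** Let $G=\omega_h(v-\cdot)$. By (2.4) and the initial inequality,
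$$u(0,v)\le(\rho^{N,\kappa}(0),G)+C(\ell/N+N^{-\kappa})h^{-d-1}\le\bar\rho(0,v)+CMh.$$
Since $Mh\le M^{-3d-12}$, time $0$ is good.

**Step 2: the equation for $w$.** Let $s$ be good, with $s+2\delta\le T$. For $t\in[s,s+2\delta]$, put $e(t,v)=\mathcal R_{s,t}(\omega_h(v-\cdot))$. Then $e(s)=0$, and (2.5) gives
$$\|e(t)\|_{C^2}\le CN^{-\beta}h^{-2d-6}\le Ch^3.$$
Define
$$R_{ij}=\omega_h*P_{ij}(m)-P_{ij}(u),\qquad R_0=\omega_h*f(m)-f(u).$$
The function $\tilde w=w-e$ is Lipschitz in time, and it satisfies
$$\partial_t\tilde w=\mathcal A\tilde w+\mathcal Ae+\sum_{i,j}\partial_{ij}R_{ij}+KR_0-\mathcal P\bar\rho .\tag{3.2}$$
Here $\mathcal Az=\nabla\cdot(D(u)\nabla z+\mathsf bz)+\mathsf kz$, with
$$\mathsf b=\Big(\int_0^1D'(\bar\rho+\theta w)\,d\theta\Big)\nabla\bar\rho,\qquad\mathsf k=K\int_0^1f'(\bar\rho+\theta w)\,d\theta .$$
We have $|\mathsf b|,|\mathsf k|\le CM$, so (3.1) applies to the adjoint of $\mathcal A$. Also $|\nabla u|\le C/h$ and $|\nabla\mathsf b|\le Ch^{-2}$, so $|\mathcal Ae|\le Ch$.

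**Step 3: the commutators.** We claim that
$$|R_0|+|R_{ij}|+h^2|\nabla^2R_{ij}|\le CV.\tag{3.3}$$
Fix $v$. Jensen's inequality gives $|u(v)-m(v)|^2\le CV(v)$. Hence
$$h^{-d}\int_{|y|\le h}|m(v+y)-u(v)|^2dy\le CV(v),\qquad h^2|\nabla u(v)|^2\le CV(v).$$
Subtract from $P_{ij}$ its tangent line at $u(v)$, and call the result $\tilde P$. This does not change $R_{ij}$, and $|\tilde P(z)|\le C|z-u(v)|^2$. At the point $v$,
$$R_{ij}=\omega_h*\tilde P(m),\qquad\nabla^2R_{ij}=(\nabla^2\omega_h)*\tilde P(m)-\tilde P''(u)\,\nabla u\otimes\nabla u .$$
This proves (3.3) for $R_{ij}$. The same argument applies to $R_0$.

Now split a function $\psi\in C^\alpha$ as $(\psi-\omega_h*\psi)+\omega_h*\psi$, and integrate by parts twice in the second term. Then (3.3) yields
$$|(\partial_{ij}R_{ij},\psi)|\le Ch^{\alpha-2}\|\psi\|_{C^\alpha}\|V\|_{L^1}.\tag{3.4}$$

**Step 4: there is a good time in $[s+\delta,s+2\delta]$.** For $t$ in this interval, let $E=\{w(t,\cdot)>0\}$. Pair (3.2) with the adjoint solution $\psi$ having $\psi_t=1_E$. Using (3.1), (3.3), (3.4) and $\mathcal P\bar\rho\ge1/M$, we get
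$$Z(t)\le|E|\Big(C\delta^{-d/2}Z(s)-\frac{c\delta}M\Big)+Ch+C\int_s^t\big[K+h^{\alpha-2}(t-r)^{-\alpha/2}\big]\|V_r\|_{L^1}dr .$$
Since $s$ is good, the first bracket is at most $CM^{-8}-cM^{-7}$. This is negative for large $N$, so that term can be dropped.

Average the remaining inequality over $t\in[s+\delta,s+2\delta]$, and use (2.6):
$$\frac1\delta\int_{s+\delta}^{s+2\delta}Z(t)\,dt\le C\big(h+K^2h^2+K\delta^{-\alpha/2}h^\alpha\big)\le CM^4h^\alpha=CM^{-3d-9}.$$
For large $N$, the interval therefore contains a good time. By induction, every $t\in[0,T]$ lies in $[s,s+2\delta]$ for some good $s$.

**Step 5: the pointwise bound.** Take such $s$ and $t$, and let $G=\omega_{M^{-2}}(v-\cdot)$. By (2.4) and (2.5),
$$\rho^{N,2\gamma}(t,v)\le(m_s,G)+C\delta(M^4+K)+CN^{-\beta}M^{4d+8}\le(m_s,G)+CM^{-2}.$$
Next,
$$(m_s,G)\le(u_s,G)+ChM^2\le(\bar\rho_s,G)+CM^{2d}Z(s)+ChM^2\le(\bar\rho_s,G)+CM^{-2}.$$
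Finally, $(\bar\rho_s,G)\le\bar\rho(t,v)+\frac1{2M}+2M\delta$. For large $N$, the total error is at most $1/M$. ∎

## 4. The deterministic limit for all times

Let $f$ be bistable and balanced, and write $K=\varepsilon^{-2}$. Fix $u_0\in C^\infty(\mathbb T^d;[0,2])$, and let $u^\varepsilon$ solve
$$\mathcal Pu^\varepsilon=1,\qquad u^\varepsilon(0,\cdot)=u_0.$$
For small $\varepsilon$, the maximum principle gives $0\le u^\varepsilon\le2$. The function $u^\varepsilon(\varepsilon^2t,\varepsilon v)$ solves $\partial_tu=\nabla\cdot(D(u)\nabla u)+f(u)+\varepsilon^2$, with uniformly smooth initial data. The local Hölder and Schauder estimates [LSU, Ch. V] give a global classical solution with
$$|\partial_tu^\varepsilon|+|\nabla u^\varepsilon|+|\nabla^2u^\varepsilon|\le C(u_0)K.\tag{4.1}$$
For $t>0$, define the upper semicontinuous function
$$\bar u(t,v)=\limsup_{\varepsilon\to0,\ (t',v')\to(t,v)}u^\varepsilon(t',v').$$

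**Proposition 4.1.** Let $\phi$ be as in Theorem B, and suppose $u_0\le\rho_0+\theta$ with $\theta>0$. Then $\bar u\le\rho_+$ on $\{t>0\}$, and $\bar u\le\rho_-$ on $\{t>0,\ \phi<-\theta\}$.

We use comparison in the following form. Suppose $w>u^\varepsilon$ on the parabolic boundary of a cylinder, and $\mathcal Pw>1$ wherever $w=u^\varepsilon$. Then $w>u^\varepsilon$ in the cylinder, since at a first contact point we would have $\mathcal Pw\le\mathcal Pu^\varepsilon$.

### 4.1 Relaxation

**Lemma 4.2.** Let $t_\varepsilon=\varepsilon^{3/2}$, $\varrho\in(\rho_-,\rho_*)$ and $r\in(0,1/4)$. For small $\varepsilon$, uniformly in $s\ge0$ and $v_0$:

1. $u^\varepsilon\le\rho_++\varepsilon^{3/2}$ for $t\ge t_\varepsilon$.
2. If $u^\varepsilon(s,\cdot)\le\varrho$ on $B(v_0,r)$, then $u^\varepsilon(s+t_\varepsilon,v_0)\le\rho_-+\varepsilon^{3/2}$.

*Proof.* For (2), shift time so that $s=0$. Solve $y'=\varepsilon^{-2}f(y)+2$ with $y(0)=\varrho$. Since $f(y)\le-c(y-\rho_-)$ on $[\rho_-,\varrho]$,
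$$\rho_-\le y(t)\le\rho_-+e^{-ct/\varepsilon^2}+C\varepsilon^2.$$
Let $\zeta=2\exp\big(C_1t/\varepsilon^2+(|v-v_0|^2-r^2)/\varepsilon\big)$. Then $y+\zeta>u^\varepsilon$ on the parabolic boundary of $[0,t_\varepsilon]\times\bar B(v_0,r)$.

At a contact point we have $\zeta\le2$. There $\mathcal P(y+\zeta)\ge2+(C_1-C)\varepsilon^{-2}\zeta>1$, provided $C_1$ is large. Hence $u^\varepsilon<y+\zeta$. Since $\zeta(t_\varepsilon,v_0)$ is exponentially small, (2) follows.

For (1), compare with the solution of the same ODE started at $3$. ∎

### 4.2 Barriers

Let $Q=[t_1,t_2]\times\bar B$ be a cylinder, and let $\varphi$ be smooth near $Q$. A *barrier family* for $\varphi$ is a family $w^\varepsilon\in C^2(Q)$ such that, for each $\sigma>0$ and all small $\varepsilon$:

- $\mathcal Pw^\varepsilon>1$ and $w^\varepsilon>\rho_-+\varepsilon^{3/2}$ on $Q$;
- $w^\varepsilon>\rho_++\varepsilon^{3/2}$ on $\{\varphi\ge\sigma\}$;
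- $w^\varepsilon\le(\rho_-+\rho_*)/2$ on $\{\varphi\le-\sigma\}$.

**Lemma 4.3.** Suppose that $\Sigma=Q\cap\{\varphi=0\}$ is nonempty, and that $\nabla\varphi\ne0$ and $\partial_t\varphi>F(\nabla\varphi,\nabla^2\varphi)$ on $\Sigma$. Then $\varphi$ has a barrier family.

*Proof.* **The profile.** The function $W_p$ is positive on $(\rho_-,\rho_+)$ and has nondegenerate double zeros at $\rho_\pm$. Hence
$$\mathsf z(s,p):=\int_{\rho_*}^s\frac{a_p}{\sqrt{W_p}}=k_-(p)\log(s-\rho_-)-k_+(p)\log(\rho_+-s)+\mathsf z_0(s,p),$$
where $k_\pm>0$ and $\mathsf z_0$ are smooth, up to $s=\rho_\pm$. Let $U(\cdot,p)$ be the inverse of $\mathsf z(\cdot,p)$. On each half-line, $U$ is a smooth function of $(e^{-|z|/k_\pm(p)},p)$. So $U-\rho_\pm$ and all its derivatives decay exponentially as $z\to\pm\infty$, locally uniformly in $p\neq0$.

Put $q=a_p(U)U_z=\sqrt{W_p(U)}$. Then $q_z+f(U)=0$ and $q\sim c_\pm e^{-|z|/k_\pm}$, where $k_\pm^{-2}=-f'(\rho_\pm)/a_p(\rho_\pm)$.

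**The linearized equation.** Let $\mathcal M_pU_1=(a_p(U)U_1)_{zz}+f'(U)U_1$. Suppose $g$ is continuous, has limits at $\pm\infty$, and satisfies $\int gq\,dz=0$. Then
$$U_1(z)=U_z(z)\int_0^zq(y)^{-2}\Big(\int_{-\infty}^ygq\Big)dy\tag{4.2}$$
solves $\mathcal M_pU_1=g$. The asymptotics of $q$ give $U_1(\pm\infty)=g(\pm\infty)/f'(\rho_\pm)$. The equation then gives $(a_p(U)U_1)_{zz}\to0$, so $U_1'$ and $U_1''$ tend to zero at $\pm\infty$.

**The solvability condition.** Where $p=\nabla\varphi\ne0$, put $X=\nabla^2\varphi$ and
$$E(z,t,v)=\partial_t\varphi\,U_z-\sum_{i,j}X_{ij}D_{ij}(U)U_z-2\sum_{i,j,k}p_iX_{jk}\big(D_{ij}(U)U_{p_k}\big)_z .$$
Using $q_z=-f(U)$ and $U_{p_k}=-U_z\,\mathsf z_{p_k}(U,p)$, we compute
$$\begin{aligned}2\sum_ip_i\int q\,(D_{ij}(U)U_{p_k})_z\,dz&=\int f(U)\,(\partial_{p_j}a_p)(U)\,U_{p_k}\,dz\\&=\frac12\int_{\rho_-}^{\rho_+}(\partial_{p_j}W_p)'\,\mathsf z_{p_k}\,ds\\&=-\frac12\int_{\rho_-}^{\rho_+}\partial_{p_j}W_p\;\partial_{p_k}\frac{a_p}{\sqrt{W_p}}\,ds .\end{aligned}$$
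There are no boundary terms in the last step. Indeed, by balance $\partial_{p_j}W_p$ vanishes quadratically at $\rho_\pm$, while $\mathsf z_{p_k}$ grows at most logarithmically. Consequently
$$\int Eq\,dz=\lambda(p)\big(\partial_t\varphi-F(p,X)\big),\tag{4.3}$$
which is positive on $\Sigma$.

**The corrector.** Fix a point of $\Sigma$. At that point put $\nu=\int Eq/\int q>0$, and apply (4.2) with $g=E-\nu$. The resulting $U_1$ has positive limits at $\pm\infty$. By continuity, $E-\mathcal M_{\nabla\varphi}U_1\ge\nu/2$ for all $z$ and all nearby $(t,v)$.

Cover $\Sigma$ by finitely many such neighbourhoods, and combine the corresponding functions by a partition of unity in $(t,v)$. Away from $\Sigma$, use any one of them. We obtain $U_1(z,t,v)$ on $\mathbb R\times Q$, bounded in $C^2$, with these properties:

- $U_1\ge c$ for large $|z|$;
- $\partial_zU_1$ and $\partial_z^2U_1$ tend to zero uniformly as $|z|\to\infty$;
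- $E-\mathcal M_{\nabla\varphi}U_1\ge c$ for all $z$, on a neighbourhood $\mathcal N$ of $\Sigma$.

**The barrier.** Shrinking $\mathcal N$ if necessary, choose a smooth $0\le\zeta\le1$ that equals $1$ on $\mathcal N$ and is supported in $\{\nabla\varphi\ne0\}$. With $z=\varphi/\varepsilon$, set
$$w^\varepsilon=\zeta\,U(z,\nabla\varphi)+(1-\zeta)\,U(z,e_1)+\varepsilon U_1(z,t,v).$$

On $\mathcal N$, write the diffusion term as $\sum\partial_{ij}P_{ij}(w^\varepsilon)$ and expand. The terms of order $\varepsilon^{-2}$ cancel because $q_z+f(U)=0$. What remains is, uniformly,
$$\mathcal Pw^\varepsilon=\varepsilon^{-1}(E-\mathcal M_{\nabla\varphi}U_1)+O(1).$$
Off $\mathcal N$ we have $|z|\ge c/\varepsilon$, so
$$\mathcal Pw^\varepsilon=\varepsilon^{-1}\big(|f'(\rho_\pm)|U_1+o(1)\big).$$
In both regions $\mathcal Pw^\varepsilon>1$ for small $\varepsilon$.

Choose $z_0$ such that $U_1\ge c$ for $|z|\ge z_0$. For $z\le-z_0$ we have $w^\varepsilon\ge\rho_-+c\varepsilon$. For $z\ge-z_0$, the difference $w^\varepsilon-\rho_-$ is bounded below by a positive constant. The two remaining properties follow from the exponential convergence of $U$ and the positivity of $U_1$ at infinity. ∎

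### 4.3 Proof of Proposition 4.1

The bound $\bar u\le\rho_+$ is Lemma 4.2(1). Define
$$O=\{t>0,\ \bar u<\rho_*\}\cup\big(\{0\}\times\{u_0<\rho_*\}\big),\qquad\chi=1_{O^c}.$$
The set $O\cap\{t>0\}$ is open. By Lemma 4.2(2), on each of its compact subsets,
$$u^\varepsilon\le\rho_-+\varepsilon^{3/2}\quad\text{for small }\varepsilon.\tag{4.4}$$

**Step 1: balls persist.** Fix $L>2\sup_p\operatorname{tr}\mu(p)$. We claim that, for $r\le1/8$ and $t_1\ge0$,
$$\{t_1\}\times\bar B(v_0,2r)\subset O\quad\Longrightarrow\quad\big(t_1,t_1+\tfrac{r^2}{2L}\big)\times B(v_0,r/2)\subset O.\tag{4.5}$$
Apply Lemma 4.3 to
$$\varphi=|v-v_0|^2+L(t-t_1)-r^2\quad\text{on }\big[t_1,t_1+\tfrac{r^2}{2L}\big]\times\bar B(v_0,2r).\tag{4.6}$$
On the lateral boundary, $w^\varepsilon>u^\varepsilon$ by Lemma 4.2(1). On the bottom, the same holds by (4.4) if $t_1>0$. If $t_1=0$, start the comparison at time $t_\varepsilon$ and use Lemma 4.2(2). Since $\varphi\le-r^2/4$ on the smaller cylinder, (4.5) follows.

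In particular, $O$ is relatively open in $[0,\infty)\times\mathbb T^d$, so $\chi$ is upper semicontinuous.

In Steps 2–4 we show that $\chi$ is a viscosity subsolution of (1.1). Let $\varphi$ be smooth, and let $\chi-\varphi$ have a local maximum at $(t_0,v_0)$, with $t_0>0$ and $\varphi(t_0,v_0)=0$. Adding $(t-t_0)^2+|v-v_0|^4$ to $\varphi$ makes the maximum strict.

If the point is in $O$, then $\varphi$ has a local minimum there, so $\partial_t\varphi=0$ and $\nabla\varphi=0$. In Steps 2 and 3 we may therefore assume it is not in $O$. Then $\varphi>0$ at all other nearby points of $O^c$.

**Step 2: if $\nabla\varphi\ne0$, then $\partial_t\varphi\le F$ at $(t_0,v_0)$.** Suppose not, and take a small cylinder $Q$ centred at the point. By compactness, $\varphi>2\sigma$ on $O^c\cap\partial Q$ for some small $\sigma>0$. By Lemma 4.3, $\varphi-\sigma$ has a barrier family on $Q$.

On $\partial Q\cap\{\varphi\le2\sigma\}$, we have $w^\varepsilon>u^\varepsilon$ by (4.4). On the rest of $\partial Q$, this holds by Lemma 4.2(1). Comparison gives $\bar u(t_0,v_0)<\rho_*$, a contradiction.

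**Step 3: if $\nabla\varphi=0$ and $\nabla^2\varphi=0$, then $\partial_t\varphi\le0$.** Suppose that $\partial_t\varphi=a>0$, and let $t_1=t_0-r^2/(4L)$. For small $r$,
$$\varphi(t_1,\cdot)=-ar^2/(4L)+O(r^3)<0\quad\text{on }\bar B(v_0,2r).$$
This ball therefore lies in $O$. By (4.5), $(t_0,v_0)\in O$, a contradiction.

**Step 4: general points with $\nabla\varphi=0$.** We recall the reduction of [BG]. Let $F^*$ be the upper semicontinuous envelope of $F$. The function $\chi(t,v)-j|v-y|^4-\varphi(t,y)$ has local maxima $(t_j,v_j,y_j)\to(t_0,v_0,v_0)$ as $j\to\infty$.

- If $v_j=y_j$, then $\nabla^2\varphi(t_j,y_j)\ge0$. Step 3, with $y$ frozen, gives $\partial_t\varphi(t_j,y_j)\le0$.
- If $v_j\ne y_j$, then $\nabla\varphi(t_j,y_j)\ne0$. Step 2 applies to $\varphi(t,v-v_j+y_j)$ at $(t_j,v_j)$.

In both cases $\partial_t\varphi\le F^*(\nabla\varphi,\nabla^2\varphi)$ at $(t_j,y_j)$. Letting $j\to\infty$ shows that $\chi$ is a subsolution.

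**Step 5: conclusion.** At time $0$ we have $\phi\ge-\theta$ where $\chi=1$, and $\phi\ge-1$ everywhere. So $\chi-1-\theta\le\phi$ initially, and hence at all times by the comparison principle for (1.1). Therefore $\{\phi<-\theta\}\subset O$, and (4.4) finishes the proof. ∎

## 5. Proof of Theorem B

Let $\mathcal C\subset\{t>0,\ \phi<0\}$ be compact. Choose $\theta\in(0,1)$ with $\phi<-\theta$ on $\mathcal C$, and a smooth $u_0$ with $\rho_0+\theta/2\le u_0\le\rho_0+\theta$.

By (I), $\rho^{N,\kappa}(0,\cdot)\le u_0$ with probability tending to one. By (4.1) and $K=o(N^\gamma)$, Theorem A applies to $\bar\rho=u^\varepsilon$. Proposition 4.1 then gives, with probability tending to one,
$$\rho^{N,2\gamma}\le\rho_-+o(1)\ \text{ on }\mathcal C,\qquad\rho^{N,2\gamma}\le\rho_++o(1)\ \text{ on any fixed compact subset of }\{t>0\}.$$

For the lower bounds, apply §4 to $1-u$, that is, to the coefficients $D(1-s)$ and $-f(1-s)$. By balance, this replaces $W_p(s)$ by $W_p(1-s)$, so $\mu$ is unchanged. Since $\mu$ is even, the corresponding level-set solution is $-\phi$. The second half of Theorem A gives $\rho^{N,2\gamma}\ge\rho_+-o(1)$ on compact subsets of $\{t>0,\ \phi>0\}$. It also gives $\rho^{N,2\gamma}\ge\rho_--o(1)$ on compact subsets of $\{t>0\}$. This proves (1.2).

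For (1.3), the measure of $\{|\phi(t,\cdot)|\le\theta\}$ is upper semicontinuous in $t$ and decreases to zero as $\theta\downarrow0$. By Dini's theorem, this convergence is uniform on $[t_0,T]$. Since $\rho^{N,2\gamma}$ is bounded, (1.2) gives $\sup_t\|\rho^{N,2\gamma}(t)-\Xi_t\|_{L^1}\to0$ in probability.

Hence each Fourier coefficient of $\rho^N(t)-\Xi_t$ tends to zero in probability, uniformly in $t\in[t_0,T]$. These coefficients are bounded by $2$, and $\sum_k(1+|k|^2)^{-s}<\infty$. Dominated convergence gives (1.3). ∎

**The hypothesis of [F] implies (I).** Suppose the initial law has relative entropy $H=O(N^{d-\kappa_1})$ with respect to the product measure $\nu$ with profile $\rho_0$. Take $0<\kappa<\min(1,\kappa_1/d)$.

Under $\nu$, the variable $\rho^{N,\kappa}(0,v)$ is a sum of $O(N^{d(1-\kappa)})$ independent terms of size $O(N^{-d(1-\kappa)})$. Its mean tends to $\rho_0(v)$ uniformly, and it is $CN^\kappa$-Lipschitz in $v$. Let $A=\{\|\rho^{N,\kappa}(0)-\rho_0\|_\infty>\theta\}$. Hoeffding's inequality and a union bound over a grid give $\nu(A)\le\exp(-c_\theta N^{d(1-\kappa)})$ for large $N$. The entropy inequality then yields
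$$\mathbb P(A)\le\frac{\log2+H}{c_\theta N^{d(1-\kappa)}}\to0.$$

## 6. Proof of Theorem C

The substitution $d\xi=dz/a_p(U)$ turns (1.4) into the standard bistable wave equation
$$U_{\xi\xi}-\mathsf c\,U_\xi+a_p(U)f(U)=0.$$
By the classical phase-plane theory (see [FM]), this has an increasing wave for exactly one speed, and the speed depends continuously on the nonlinearity in $C^1$. So $\mathsf c$ is continuous, even and positively $1$-homogeneous. The equation $\partial_t\phi=\mathsf c(\nabla\phi)$ thus has a unique viscosity solution and satisfies the comparison principle.

Repeat §4 with $F(p,X)=\mathsf c(p)$, in the new time variable. In that variable
$$\mathcal Pw=\varepsilon^{-1}\partial_tw-\nabla\cdot(D(w)\nabla w)-\varepsilon^{-2}f(w).$$
Lemma 4.2 did not use balance, and it now holds with $t_\varepsilon=\varepsilon^{1/2}$. Section 4.3 used Lemma 4.3 only in Steps 1 and 2. In both places we now take $w^\varepsilon=U(\varphi/\varepsilon)$ for a fixed increasing function $U$. Then
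$$\varepsilon^2\mathcal Pw^\varepsilon=\partial_t\varphi\,U'-(a_{\nabla\varphi}(U)U')'-f(U)+O(\varepsilon).\tag{6.1}$$
This is a barrier family provided that $\rho_-<U(-\infty)<(\rho_-+\rho_*)/2$, that $U(+\infty)>\rho_+$, and that the leading term of (6.1) is at least some $c>0$ for all $z$.

*For Step 1*, take $\varphi$ as in (4.6), so that $|\nabla\varphi|\le1$. For a small $\vartheta>0$, let
$$U(z)=\rho_-+\vartheta+\frac{\rho_+-\rho_-}{1+e^{-z}}.$$
The leading term is at least $(L-C)U'-f(U)$. We have $-f(U)\ge c$ for large $|z|$, and $U'>0$ everywhere. So the leading term is uniformly positive once $L$ is large, independently of $r$.

*For Step 2*, suppose that $\partial_t\varphi>\mathsf c(p_0)$ at $(t_0,v_0)$, where $p_0=\nabla\varphi(t_0,v_0)\ne0$. Let $U$ be the wave for $a_{p_0}$ and the reaction term $f+\vartheta$. For small $\vartheta>0$, its limits lie slightly above $\rho_\pm$, and its speed $\mathsf c_\vartheta$ is less than $\partial_t\varphi(t_0,v_0)$.

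At $(t_0,v_0)$, the leading term equals $(\partial_t\varphi-\mathsf c_\vartheta)U'+\vartheta\ge\vartheta$ for all $z$. It is therefore at least $\vartheta/2$ on a small cylinder, for all $z$. This gives a barrier family for every $\varphi-\sigma$.

Proposition 4.1 follows as before. The reflection $u\mapsto1-u$ changes $\mathsf c$ to $-\mathsf c$, and the corresponding level-set solution is again $-\phi$. The proof in §5 now applies, with Theorem A used in the original time variable. ∎
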